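\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diff}{\mathrm{Diff}}\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\F}{\mathscr F}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}\newcommand{\fq}{\mathfrak q}\newcommand{\fv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}\newcommand{\wt}{\widetilde}
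\DeclareMathOperator{\dr}{dr}\DeclareMathOperator{\diag}{diag}

\title[Positive entropy actions, length functions and translation flows]
{Positive entropy lattice actions via length functions and translation flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Lee proved that a lattice in $\SL(n,\R)$, $n\ge3$, acting smoothly on a closed $n$-manifold with an element of positive topological entropy is commensurable with a conjugate of $\SL(n,\Z)$. For $n\ge4$ they also found an absolutely continuous invariant measure for which the action is measurably affine. We give a shorter proof of these results, valid for all $n\ge3$.

Entropy is carried from the lattice to the suspension by an inequality that holds for every length function on a higher-rank lattice. The torus is obtained as an orbit of a measure-preserving action of $\R^n$.
\end{abstract}

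\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Zimmer program asks how much of the rigidity of linear representations of higher-rank lattices survives for their actions on manifolds. For lattices in $\SL(n,\R)$, dimension $n$ is the first in which hyperbolic volume-preserving examples occur: $\SL(n,\Z)$ acts on $\T^n$, and this action can be modified by surgery along finite orbits \cite{KL,FMe}. Brown and Lee \cite{BL} showed that one element of positive entropy is enough to detect the torus. This paper gives a new proof of their theorem.

\subsection{Main results for actions by lattices in $\SL(n,\R)$}
In both statements, $n\ge3$, $\Gamma$ is a lattice in $\SL(n,\R)$, and $M$ is a closed $n$-manifold.

\begin{theorem}\label{main1}
Let $\alpha\colon\Gamma\to\Diff^\infty(M)$ be an action with $\htop(\alpha(\gamma_0))>0$ for some $\gamma_0\in\Gamma$. Then
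\begin{enumerate}
\item $\Gamma$ is commensurable with a conjugate of $\SL(n,\Z)$, and
\item $\alpha$ preserves an ergodic, absolutely continuous probability measure $\nu$ such that $h_\nu(\alpha(\gamma))>0$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $r>1$. Suppose that $\alpha\colon\Gamma\to\Diff^r(M)$ preserves an ergodic probability measure $\nu$ with $h_\nu(\alpha(\gamma_0))>0$ for some $\gamma_0\in\Gamma$. Then $\nu$ is absolutely continuous and $\Gamma$ is commensurable with a conjugate of $\SL(n,\Z)$. Moreover, there are
\begin{enumerate}
\item a finite-index subgroup $\Gamma'<\Gamma$ and a representation $\rho\colon\Gamma'\to\SL(n,\Z)$,
\item a $\Gamma'$-invariant set $U_0\subset M$ with $\nu(U_0)>0$, and
\item a measurable isomorphism from $\T^n$ or $\T^n/\{\pm1\}$, with Haar measure, to $(U_0,\nu/\nu(U_0))$ which conjugates the action induced by $\rho$ to $\alpha|_{\Gamma'}$.
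\end{enumerate}
\end{theorem}

These are Corollaries 1.1 and 1.3 and Theorem 1.4 of \cite{BL}, except that Theorem \ref{main1}(2) is left open there for $n=3$. Our first step, Theorem \ref{Ainv}, holds for all higher-rank simple groups, without the restrictions on nonuniform lattices of rank two imposed in \cite[\S2]{BL}. We do not revisit the later steps for symplectic, orthogonal or exceptional groups, nor the topological corollaries of \cite{BL}.

\subsection{Earlier work and outline of the proof}
Rodriguez Hertz and Wang \cite{RHW} have recently classified the real-analytic actions in this dimension, with no assumption on entropy. For smooth actions we know of no proof of the theorems above other than that of \cite{BL}. We keep its division into three steps, the first two of which go back to \cite{BFH1,BRW1}, and change the argument for each. No result of \cite{BL} is used.

\begin{enumerate}[leftmargin=*]
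\item \emph{A Cartan-invariant measure with fiber entropy.}
In \cite{BL}, measures on the suspension are averaged many times while their entropy and their mass near infinity are controlled. This takes Ratner's classification and equidistribution theorems, an induction over Dynkin diagrams, a separate treatment of $\SL(3,\R)$, and a fibered version of Yomdin's theory. We bound topological entropy by a length function on $\Gamma$, using Buzzi's theorem for a single smooth map, and prove one inequality for all length functions. Its proof has two cases. In one, mass cannot escape, and we use the averaging idea of Brown, Fisher and Hurtado \cite{BFH1}, with a highest weight vector in place of case analysis. The other reduces to an elementary estimate on a nilmanifold; expanding horospheres play a related role in \cite{BFH2}. Entropy was studied as a length function, in a different sense, by Ye \cite{Ye}.

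\item \emph{Invariance under $\SL(n,\R)$.}
One proposition on leafwise measures in the plane replaces the two measure rigidity arguments of \cite[\S6]{BL}. The underlying ideas are the use of a neutral direction, due to Katok and Spatzier \cite{KSp}, and the shearing of a product measure, due to Einsiedler and Katok \cite{EK}. The neutral direction need not be isometric. We deal with this by Atkinson's recurrence theorem, where \cite{KKRH} uses a time change.

\item \emph{The torus.}
Brown and Lee adapt the holonomies, development maps and homoclinic group of Katok and Rodriguez Hertz \cite{KRH}. From these papers we keep the affine structures on stable leaves and their equivariance under centralizers. Any two vectors of $\R^n$ lie in a plane, so the translations along two-dimensional stable leaves fit together into an action of $\R^n$. A theorem of Whitney shows that its orbits have positive volume. This gives absolute continuity and the torus together.
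\end{enumerate}

\section{Suspension space and formulation of the technical results}

\subsection{Standing hypotheses}
Let $G=\mathbf G(\R)$, where $\mathbf G$ is an algebraically simply connected, almost $\R$-simple group of real rank at least $2$. Let $\Gamma<G$ be a lattice and $A=\exp\fa$ a maximal connected $\R$-split torus. We identify $A$ with $\fa$. Put $Y=G/\Gamma$, with Haar probability measure $m$. Only $G=\SL(n,\R)$ is needed for the results of the introduction.

Fix a right-invariant Riemannian distance $d$ on $G$ and a finite symmetric generating set $S$ of $\Gamma$. Write $|g|=d(g,1)$, and $|\gamma|_S$ for the word length. By \cite{LMR}, there is a constant $C$ with
\begin{equation}\label{LMR}
|\gamma|_S\le C|\gamma|\qquad(\gamma\in\Gamma).
\end{equation}
Reduction theory gives a Borel section $s\colon Y\to G$, bounded on compact sets, with $|s(\cdot)|\in L^1(m)$; see \cite[\S2]{BRW1}. Define the return cocycle by $gs(y)=s(gy)\gamma(g,y)$. By \eqref{LMR},
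\begin{equation}\label{integrable}
\int|\gamma(g,y)|_S\,dm(y)<\infty\qquad(g\in G).
\end{equation}

\subsection{Suspension and fiber entropy}
An action $\alpha$ of $\Gamma$ on a closed manifold $M$ induces a $G$-action on the bundle $M^\alpha=(G\times M)/\Gamma$ over $Y$. The section $s$ identifies $M^\alpha$ with $Y\times M$, where
\[
g(y,x)=\bigl(gy,\alpha(\gamma(g,y))x\bigr).
\]
Distances in fibers are measured in a fixed metric on $M$. We write $\F$ for the partition into fibers, $Dg$ for the derivative along fibers, and $h_\mu(g\mid\F)$ for the entropy of $g$ conditioned on $\F$. This fiber entropy is affine in $\mu$, is the same for $g$ and $g^{-1}$, and may be computed from finite partitions of $M$.

A \emph{Haar lift} is a probability measure on $M^\alpha$ that projects to $m$. The $G$-invariant probability measures on $M^\alpha$ are the measures $m\times\nu$ with $\nu$ invariant under $\Gamma$. Such a measure is ergodic exactly when $\nu$ is. In that case it is ergodic under every $a\in A\smallsetminus\{1\}$, by Moore's theorem.

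\subsection{The technical results}
A \emph{length function} on a group is a subadditive function $\ell\ge0$ with $\ell(1)=0$ and $\ell(\gamma^{-1})=\ell(\gamma)$. Put $\ell^\infty(\gamma)=\lim_k\ell(\gamma^k)/k$.

\begin{theorem}\label{length}
For every $\gamma\in\Gamma$ and $a\in A\smallsetminus\{1\}$ there is $C$ such that every length function $\ell$ on $\Gamma$ satisfies
\[
\ell^\infty(\gamma)\le C\lim_{k\to\infty}\frac1k\int\ell(\gamma(a^k,y))\,dm(y).
\]
\end{theorem}

\begin{theorem}\label{Ainv}
Let $\alpha$ be a $C^\infty$ action of $\Gamma$ on a closed manifold, with $\htop(\alpha(\gamma_0))>0$ for some $\gamma_0$. For every $a\in A\smallsetminus\{1\}$ there is an ergodic $A$-invariant Haar lift $\mu$ with $h_\mu(a\mid\F)>0$.
\end{theorem}

In the next two theorems, $G=\SL(n,\R)$, $\dim M=n\ge3$, and $\alpha$ is $C^r$ with $r>1$.

\begin{theorem}\label{AtoG}
An ergodic $A$-invariant Haar lift $\mu$ with $h_\mu(a\mid\F)>0$ for some $a\in A$ is $G$-invariant.
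\end{theorem}

\begin{theorem}\label{torus}
Let $\nu$ be an ergodic $\Gamma$-invariant probability measure on $M$. Suppose that $h_{m\times\nu}(a\mid\F)>0$ for some $a\in A$, or that $h_\nu(\alpha(\gamma_0))>0$ for some $\gamma_0\in\Gamma$. Then the conclusions of Theorem \ref{main2} hold.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Theorem \ref{main2} is contained in Theorem \ref{torus}. In the setting of Theorem \ref{main1}, Theorems \ref{Ainv} and \ref{AtoG} give an ergodic measure $m\times\nu$ with positive fiber entropy, so Theorem \ref{torus} applies. Its proof shows that $\rho(\Gamma')$ has finite index in $\SL(n,\Z)$. Thus some $\rho(\gamma)$ is hyperbolic, and $h_\nu(\alpha(\gamma))>0$.
\end{proof}

\section{Preliminaries}
We state here the published results on which the proofs rely.

\subsection{Homogeneous dynamics}
If $\Gamma$ is nonuniform, Margulis's arithmeticity theorem \cite{Mar} gives $\mathbf G$ a $\Q$-structure for which $\Gamma$ is commensurable with $\mathbf G(\Z)$. When an orbit $L\Gamma/\Gamma$ is compact, $m_L$ denotes its $L$-invariant probability measure.

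\begin{theorem}\label{homog}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Eskin--Mozes--Shah \cite{EMS})} Let $\mathbf T$ be a maximal torus of $\mathbf G$ that is defined and anisotropic over $\Q$, and let $T=\mathbf T(\R)^\circ$. Then $\{g_*m_T:g\in G\}$ is tight.
\item \textup{(Mixing; \cite[\S2]{KM})} Let $b^t$ be a nontrivial $\R$-diagonalizable one-parameter subgroup whose expanding horospherical subgroup $N$ has a compact orbit $N\Gamma/\Gamma$. Then $b^t_*m_N\to m$ as $t\to\infty$.
\item \textup{(Ratner \cite[Prop.~2.1]{Ra}; see also \cite{Mo})} A probability measure on $Y$ that is invariant under the diagonal and upper unipotent one-parameter subgroups of an $\mathfrak{sl}_2$-triple is invariant under the lower unipotent one.
\end{enumerate}
\end{theorem}

\subsection{Topological entropy}
For finite open covers $\cU,\cV$ of $M$, let $N(\cV)$ be the least size of a subcover of $\cV$. Let $N(\cV\mid\cU)$ be the least $p$ such that each member of $\cU$ is covered by $p$ members of $\cV$. For a fixed $a\in A$, put $\cV^k_y=\bigvee_{0\le j<k}\alpha(\gamma(a^j,y))^{-1}\cV$.

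\begin{theorem}\label{topent}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(Buzzi \cite[Thm.~2.2]{Bu}, after Yomdin \cite{Yo})} Let $F$ be a $C^\infty$ self-map of a closed manifold and let $\kappa>0$. There is $\eps>0$ with the following property. For each $\delta>0$ there is $C$ such that, for all $k$, each $(k,\eps)$-Bowen ball is covered by at most $Ce^{\kappa k}$ $(k,\delta)$-Bowen balls.
\item \textup{(Relative variational principle \cite{Bo})} The supremum of $h_\mu(a\mid\F)$ over all $a$-invariant Haar lifts equals $\sup_{\cV}\lim_k\frac1k\int\log N(\cV^k_y)\,dm(y)$.
\end{enumerate}
\end{theorem}

\subsection{Lyapunov manifolds and leafwise measures}
Let $G=\SL(n,\R)$, let $\alpha$ be $C^r$ with $r>1$, and let $\mu$ be an ergodic $A$-invariant Haar lift. By \eqref{integrable}, the $C^{1+\theta}$ norms of the fiber maps are log-integrable for small $\theta>0$. Smooth ergodic theory therefore applies although $M^\alpha$ may be noncompact \cite[\S2]{BRW1}.

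The fiberwise Lyapunov exponents are linear functionals on $\fa$. For $\chi\in\fa^*\smallsetminus\{0\}$, let $W^\chi$ be the lamination tangent to the sum of the Oseledets spaces whose fiberwise exponents are positive multiples of $\chi$. Its leaves are points if there are no such exponents. For a root $\beta$ we also have the laminations by orbits of the root group $U^\beta$ and by the manifolds $U^\beta W^\beta(x)$. The following theorem, from \cite{BRW2} and \cite[\S\S4--5]{BRW1}, is the form of the Ledrappier--Young theory \cite{LY} that we need.

\begin{theorem}\label{entropy}
Let $a\in A$ and let $\beta$ be a root with $\beta(a)>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $h_\mu(a\mid\F)=\sum h_\mu(a\mid W^\chi)$, summed over the rays $\R_+\chi$ with $\chi(a)>0$.
\item $h_\mu(a\mid U^\beta W^\beta)=\beta(a)+h_\mu(a\mid W^\beta)$.
\item Along any of these laminations that $a$ expands, the entropy is positive if and only if the leafwise measures are non-atomic. It equals the sum of the exponents of $a$ along the leaves if and only if the leafwise measures are absolutely continuous.
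\item If $h_\mu(a\mid U^\beta)=\beta(a)$, then $\mu$ is $U^\beta$-invariant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{invariance}
If the leaves of $W^\beta$ are points, or carry absolutely continuous leafwise measures, then $\mu$ is $U^\beta$-invariant.
\end{corollary}

\begin{proof}
By (b) and (c), the leafwise measures along $U^\beta W^\beta$ are absolutely continuous. By Fubini's theorem, so are those along $U^\beta$. Now apply (c) and (d).
\end{proof}

The first case is the non-resonance principle of \cite{BRW1}.

\subsection{Linearization of conformal contractions}
Call $a\in A$ \emph{conformal} if it has exactly one negative fiberwise exponent, of any multiplicity. Write $E_a(x)$ and $W_a(x)$ for its fiberwise stable space and stable manifold.

\begin{theorem}[{\cite[Thm.~4 and \S3]{KRH}, \cite[Thms.~2.3, 2.5, Cor.~2.6]{KSa}}]\label{linear}
For conformal $a$ there is a measurable family of $C^1$ diffeomorphisms $\Phi^a_x\colon E_a(x)\to W_a(x)$, defined on a conull set, with $\Phi^a_x(0)=x$, $D_0\Phi^a_x=\mathrm{Id}$, and the following properties.
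\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g\in G$ commutes with $a$ and preserves $\mu$, then $g\circ\Phi^a_x=\Phi^a_{gx}\circ D_xg$ for almost every $x$.
\item $(\Phi^a_y)^{-1}\circ\Phi^a_x$ is affine for $y\in W_a(x)$.
\item If $b$ is conformal and $E_b\subset E_a$, then $\Phi^b_x$ is the restriction of $\Phi^a_x$.
\end{enumerate}
\end{theorem}

Item (c) comes from (a) and the uniqueness of the linearization.

\subsection{Superrigidity and two classical facts}

\begin{theorem}[Zimmer; see \cite{FMa}]\label{superrigid}
Let $\nu$ be an ergodic $\Gamma$-invariant probability measure on the $n$-manifold $M$. There are a representation $\pi\colon G\to\GL(n,\R)$ and measurable frames $\psi_x\colon\R^n\to T_xM$ such that almost everywhere
\[
D_x\alpha(\gamma)\,\psi_x=\psi_{\alpha(\gamma)x}\,\pi(\gamma)\,k(\gamma,x),
\]
where $k$ takes values in a compact group centralizing $\pi(G)$.
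\end{theorem}

\begin{theorem}[Atkinson \cite{At}]\label{atkinson}
Let $T$ be an invertible probability-preserving map and $F$ a measurable map to a separable metric space. Let $f\in L^1$ have mean zero on almost every ergodic component. For almost every $x$ there are $k_i\to\infty$ with $\sum_{j<k_i}f(T^jx)\to0$ and $F(T^{k_i}x)\to F(x)$.
\end{theorem}

\begin{theorem}[Whitney \cite{Wh}]\label{whitney}
Suppose that a measurable map $f\colon\R^n\to\R^p$ has approximate partial derivatives almost everywhere. Then $\R^n$ is, up to a null set, a countable union of closed sets on each of which $f$ agrees with a $C^1$ map.
\end{theorem}

\section{Proof of Theorem \ref{length}: length functions}
Fix a length function $\ell$. In this section, constants called $C$ do not depend on $\ell$, while terms $O(1)$ may.

\subsection{Extension of $\ell$ to $G$}
By \eqref{LMR} there is $K$ with $\ell(\gamma)\le K|\gamma|$ for all $\gamma$. For $g,h\in G$, let
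\[
\varrho(g,h)=\min\Bigl\{Kd(g,h),\ \inf_{\gamma,\gamma'\in\Gamma}\bigl(Kd(g,\gamma)+\ell(\gamma\gamma'^{-1})+Kd(\gamma',h)\bigr)\Bigr\}.
\]
Since $\ell(\gamma\gamma'^{-1})\le Kd(\gamma,\gamma')$, two jumps between lattice points can be merged into one at no extra cost. Hence $\varrho$ is a right-$\Gamma$-invariant pseudometric, and $\varrho(\gamma,1)=\ell(\gamma)$. The function $c(g,h\Gamma)=\varrho(gh,h)$ is continuous and satisfies
\[
c(g,y)\le K|g|,\qquad c(gg',y)\le c(g,g'y)+c(g',y),\qquad c(g^{-1},gy)=c(g,y).
\]
Because $c(g,\cdot)$ is bounded, no estimate on mass near infinity will be needed.

If $\omega$ is a probability measure on $Y$, then $L_\omega(g)=\int c(g,y)\,d\omega(y)$ is a length function on the stabilizer of $\omega$. For $g$ in this stabilizer, define the \emph{drift}
\[
\dr(g,\omega)=\lim_k L_\omega(g^k)/k=\inf_kL_\omega(g^k)/k .
\]
It has three immediate properties.
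\begin{enumerate}[label=(D\arabic*)]
\item It is affine and upper semicontinuous in $\omega$.
\item $\dr(hgh^{-1},h_*\omega)=\dr(g,\omega)$.
\item It is subadditive on commuting elements. It vanishes on elliptic and unipotent elements, since these have $|g^k|=O(\log k)$.
\end{enumerate}
For $A$-invariant $\omega$, the drift is thus a seminorm on $\fa$. Let $\|\omega\|$ be its maximum on the unit ball.

We have $|c(g,y)-\ell(\gamma(g,y))|\le K|s(y)|+K|s(gy)|$, so the limit in Theorem \ref{length} is $\dr(a,m)$. The Weyl conjugates of $a$ span $\fa$, so $\|m\|\le C\dr(a,m)$ by (D2). It remains to prove that
\begin{equation}\label{goal}
\ell^\infty(\gamma)\le C\|m\|.
\end{equation}

\subsection{Averaging when mass cannot escape}

\begin{lemma}\label{tight}
For each $g\in G$ there is $C$ such that $\dr(g,\omega)\le C\|m\|$ for every $g$-invariant probability measure $\omega$ whose $G$-translates form a tight family.
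\end{lemma}

\begin{proof}
The closed convex hull $\mathcal M$ of the translates of $\omega$ is compact. Suppose that $\omega_1\in\mathcal M$ is invariant under an element $b$ and a subgroup $V$. Let $R$ be a solvable group that centralizes $b$ and normalizes $V$. By (D1) and (D2), the set of measures $\omega_2\in\mathcal M$ invariant under $b$ and $V$ with $\dr(b,\omega_2)\ge\dr(b,\omega_1)$ is compact, convex and $R$-invariant. It therefore contains an $R$-invariant measure. We call the passage to such a measure \emph{averaging over $R$}.

First take $b=g$ and average over the group generated by the elliptic, hyperbolic and unipotent parts of $g$. By (D3), the hyperbolic part now has drift at least $\dr(g,\omega)$. Conjugate it into $A$, take it as $b$, and average over $A$. This gives an $A$-invariant $\omega_1\in\mathcal M$ with $\dr(g,\omega)\le C\|\omega_1\|$.

Let $\fh\supset\fa$ be the Lie algebra of the stabilizer of $\omega_1$, and let $\vartheta$ be a Cartan involution equal to $-1$ on $\fa$. The algebra $\fh$ is the sum of its $\fa$-weight spaces. Its zero weight space is $\vartheta$-stable because it contains $\fa$. For a root vector $X\in\fh$, Theorem \ref{homog}(c) gives $\vartheta X\in\fh$. So $\fh$ is $\vartheta$-stable, and its Killing-orthogonal complement $\fq$ satisfies $\fg=\fh\oplus\fq$ and $[\fh,\fq]\subset\fq$.

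If $\fq=0$, then $\omega_1=m$. Otherwise the centralizer of $\fq$ in $\fh$ is a proper ideal of $\fg$, hence zero. The weights of $\fq$ then span $\fa^*$, so their convex hull has two linearly independent vertices. These are roots whose kernels span $\fa$. For one of them, $\beta$, there is thus a unit vector $b\in\ker\beta$ with $\|\omega_1\|\le C\dr(b,\omega_1)$.

Choose a regular $H\in\fa$ at which $\beta$ exceeds every other weight of $\fq$. Let $\fv$ be the sum of the weight spaces of $\fh$ that are positive at $H$, and let $X\in\fq$ be a nonzero vector of weight $\beta$. Then $[\fv,X]=0$. Average over $R=A\exp(\R X)$, with $V=\exp\fv$. We obtain an $A$-invariant $\omega_2\in\mathcal M$ with $\|\omega_1\|\le C\|\omega_2\|$. Its stabilizer algebra is again $\vartheta$-stable, so it contains $\fv$, $\vartheta\fv$ and $X$. The sum of the nonzero weight spaces of the stabilizer has grown, and after at most $\dim G$ such steps we reach $m$.
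\end{proof}

\subsection{An estimate on a nilmanifold}

\begin{lemma}\label{nil}
Let $N<G$ be a connected unipotent subgroup of nilpotency class $p$ with $N\Gamma/\Gamma$ compact. If $\gamma\in\Gamma$ normalizes $N$, then $\ell^\infty(\gamma)\le2^{p+1}\dr(\gamma,m_N)$.
\end{lemma}

\begin{proof}
Let $N=N_0\supset\dots\supset N_p=\{1\}$ be the lower central series. Put $\Delta_i=\Gamma\cap N_i$ and $\Delta_{-1}=\langle\gamma\rangle\Delta_0$. Choose a compact set $B\subset N$ with $N_i\subset B\Delta_i$ for all $i\ge0$. The function $L=L_{m_N}$ is a length function on $\langle\gamma\rangle N$, bounded on $B$. We show by downward induction on $i$ that
\begin{equation}\label{nilind}
\ell(\eta)\le(2^{p-i}-1)L(\eta)+O(1)\qquad(\eta\in\Delta_i).
\end{equation}

This is trivial for $i=p$. Let $-1\le i<p$ and $\eta\in\Delta_i$. Since $L(\eta)$ is an average, some $w\in B$ has $\varrho(\eta w,w)\le L(\eta)$. The commutator $w^{-1}\eta w\eta^{-1}$ lies in $N_{i+1}$, so it equals $w'\eta'$ with $w'\in B$ and $\eta'\in\Delta_{i+1}$. Then $L(\eta')\le2L(\eta)+O(1)$. Also $\eta w=ww'\eta'\eta$, so
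\[
\ell(\eta'\eta)=\varrho(\eta'\eta,1)\le\varrho(\eta w,w)+O(1)\le L(\eta)+O(1).
\]
Now $\ell(\eta)\le\ell(\eta')+\ell(\eta'\eta)$ gives \eqref{nilind}. To conclude, take $i=-1$ and $\eta=\gamma^k$.
\end{proof}

\subsection{Proof of \eqref{goal}}
If $\Gamma$ is cocompact, apply Lemma \ref{tight} to the point mass at the identity coset, where $\gamma$ has drift $\ell^\infty(\gamma)$.

Suppose that $\Gamma$ is nonuniform. We may replace $\gamma$ by a power, and so assume that its semisimple and unipotent parts lie in $\Gamma\cap\mathbf G(\Q)$. The unipotent part has $\ell^\infty=0$, so we may assume that $\gamma$ is semisimple. After taking another power, $\gamma\in T=\mathbf T(\R)^\circ$ for a maximal torus $\mathbf T$ defined over $\Q$.

If $\mathbf T$ is $\Q$-anisotropic, then $T\Gamma/\Gamma$ is compact. For $t$ in a compact subset of $T$ we have $c(\gamma^k,t\Gamma)=\varrho(t\gamma^k,t)=\ell(\gamma^k)+O(1)$. Hence $\ell^\infty(\gamma)=\dr(\gamma,m_T)$, and \eqref{goal} follows from Theorem \ref{homog}(a) and Lemma \ref{tight}.

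Otherwise $\mathbf T$ has a nontrivial $\Q$-cocharacter, which gives a one-parameter subgroup $b^t$ commuting with $\gamma$. Its expanding horospherical subgroup $N$ is defined over $\Q$ and normalized by $\gamma$. By (D2), (D1) and Theorem \ref{homog}(b),
\[
\dr(\gamma,m_N)=\lim_{t\to\infty}\dr(\gamma,b^t_*m_N)\le\dr(\gamma,m).
\]
Now \eqref{goal} follows from Lemma \ref{nil} and from Lemma \ref{tight} with $\omega=m$. This proves Theorem \ref{length}. \qed

\section{Proof of Theorem \ref{Ainv}: from topological entropy to fiber entropy}

\subsection{A length function that dominates entropy}
A word $w=(s_1,\dots,s_k)$ in $S$ has length $|w|=k$ and represents $s_k\cdots s_1$. For a finite open cover $\cU$ of $M$, put $\cU_w=\bigvee_{j=0}^k\alpha(s_j\cdots s_1)^{-1}\cU$.

\begin{lemma}\label{tail}
For every $\kappa>0$ there is a finite open cover $\cU$ with the following property. For each finite open cover $\cV$ there is $C_\cV$ such that $N(\cV_w\mid\cU_w)\le C_\cV e^{\kappa|w|}$ for all words $w$.
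\end{lemma}

\begin{proof}
Embed $M$ in $(0,1)^p\subset\T^p$ and extend each $\alpha(s)$, $s\in S$, to a smooth map $\T^p\to\R^p$. Let $q=2|S|$, and choose disjoint closed arcs $I_s\subset\T$, each mapped onto $\T$ by $t\mapsto qt$. A partition of unity in $t$ gives a $C^\infty$ map $F(t,x)=(qt,f_t(x))$ of $\T\times\T^p$ with $f_t|_M=\alpha(s)$ for $t\in I_s$. Every word is the itinerary of some $t$, and so describes the iterates of $F$ on $\{t\}\times M$. Apply Theorem \ref{topent}(a) to $F$. Take $\cU$ of mesh less than $\eps$, and take $2\delta$ less than a Lebesgue number of $\cV$.
\end{proof}

Fix $\kappa$ and $\cU$ as in the lemma. Set $\ell(1)=0$ and, for $\gamma\ne1$,
\[
\ell(\gamma)=\inf\{\log N(\cU_w)+\kappa|w| : w\text{ represents }\gamma\}.
\]
Concatenating and inverting words shows that $\ell$ is a length function. For any word $w$,
\[
N(\cV_{w^j})\le C_\cV e^{\kappa j|w|}N(\cU_{w^j})\le C_\cV\bigl(e^{\kappa|w|}N(\cU_w)\bigr)^j.
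\]
Therefore $\htop(\alpha(\gamma))\le\ell(\gamma)$ for every $\gamma$. Applying this to powers gives
\begin{equation}\label{dominate}
\htop(\alpha(\gamma_0))\le\ell^\infty(\gamma_0).
\end{equation}

\subsection{An $a$-invariant measure}
Let $w(y)$ be a shortest word for $\gamma(a,y)$. Its length $\tau(y)$ is integrable by \eqref{integrable}. The concatenation $w^k(y)$ of $w(y),\dots,w(a^{k-1}y)$ represents $\gamma(a^k,y)$. Choose $R$ with $\log|\cU|\int_{\tau>R}\tau\,dm\le\kappa$, and put
\[
\cW=\bigvee_{|\gamma|_S\le R}\alpha(\gamma)^{-1}\cU,\qquad \kappa'=\kappa\Bigl(1+\int\tau\,dm\Bigr).
\]
The cover $\cW$ refines $\cU_{w(y)}$ when $\tau(y)\le R$, and in any case $N(\cU_{w(y)}\mid\cW)\le|\cU|^{\tau(y)}$. Hence $\int\log N(\cU_{w^k(y)}\mid\cW^k_y)\,dm\le k\kappa$. The definition of $\ell$ and Lemma \ref{tail} now give
\begin{align}
\int\ell(\gamma(a^k,y))\,dm&\le\int\log N(\cW^k_y)\,dm+k\kappa',\label{est1}\\
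\int\log N(\cV^k_y\mid\cW^k_y)\,dm&\le\log C_\cV+k\kappa'\qquad\text{for every }\cV.\label{est2}
\end{align}
Let $\mathcal H$ be the compact convex set of $a$-invariant Haar lifts. By \eqref{dominate}, Theorem \ref{length}, \eqref{est1} and Theorem \ref{topent}(b),
\[
0<\htop(\alpha(\gamma_0))\le C\Bigl(\sup_{\mu\in\mathcal H}h_\mu(a\mid\F)+\kappa'\Bigr).
\]
The constant $C$ does not depend on $\ell$, hence not on $\kappa$. So the supremum is positive.

\subsection{Semicontinuity and $A$-invariance}
The estimate \eqref{est2} also gives semicontinuity, by an argument of Misiurewicz \cite{Mi}.

\begin{lemma}\label{usc}
The function $\mu\mapsto h_\mu(a\mid\F)$ is upper semicontinuous on $\mathcal H$.
\end{lemma}

\begin{proof}
We regard subsets and partitions of $M$ as subsets and partitions of $Y\times M$, and write $\xi^k=\bigvee_{0\le j<k}a^{-j}\xi$. We claim that if $\xi$ is a finite partition of $M$ that refines $\cW$, then
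\begin{equation}\label{uniform}
h_\mu(a\mid\F)\le h_\mu(a,\xi\mid\F)+\kappa'\qquad(\mu\in\mathcal H).
\end{equation}
Let $\zeta=\{Z_i\}$ be any finite partition of $M$. Choose compact sets $K_i\subset Z_i$ such that $O=M\smallsetminus\bigcup K_i$ has small measure. Then $\cV=\{O\cup K_i\}$ is an open cover, and the partition $\zeta'$ into $M\smallsetminus O$ and the sets $O\cap Z_i$ has small entropy. A member of $\cV$ meets a member of $\zeta'$ inside a single member of $\zeta$. Thus
\[
H_\mu(\zeta^k\mid\F)\le H_\mu(\xi^k\mid\F)+kH_\mu(\zeta')+\int\log N(\cV^k_y\mid\cW^k_y)\,dm ,
\]
and \eqref{uniform} follows from \eqref{est2}.

Given $\mu_0\in\mathcal H$, choose $\xi$ with $\mu_0$-null boundary. The entropy $h_\mu(a,\xi\mid\F)$ is the infimum of $\frac1kH_\mu(\xi^k\mid\mathcal Q)$ over $k$ and over finite partitions $\mathcal Q$ of $Y$. Each of these functions is continuous at $\mu_0$. (Discontinuities in $y$ do not matter, by Lusin's theorem, since all the measures project to $m$.) So \eqref{uniform} gives $\limsup_{\mu\to\mu_0}h_\mu(a\mid\F)\le h_{\mu_0}(a\mid\F)+\kappa'$, and $\kappa'$ is arbitrarily small.
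\end{proof}

The measures in $\mathcal H$ of maximal fiber entropy therefore form a nonempty compact face of $\mathcal H$. The abelian group $A$ preserves this face and so has fixed points in it. An extreme point of the set of fixed points is $A$-ergodic, because $m$ is. This proves Theorem \ref{Ainv}. \qed

\section{Measure rigidity and proof of Theorem \ref{AtoG}}
From now on $G=\SL(n,\R)$, $A$ is the positive diagonal group, $\dim M=n\ge3$, and $\alpha$ is $C^r$ with $r>1$. Let $\eps_1,\dots,\eps_n$ be the coordinate functionals on $\fa$, and let $U^{ij}$ be the root group of $\eps_i-\eps_j$. Let $H=\SL(2,\R)$ and $G'=\SL(n-1,\R)$ be the upper left blocks of $G$. Put
\[
a_0=\exp\diag(2-n,2-n,2,\dots,2),\qquad a_1=\exp\diag(1-n,1,\dots,1).
\]

\subsection{Leafwise measures in the plane}
We will meet two lists of fiberwise exponents:
\begin{enumerate}[label=(\Roman*)]
\item $\lambda_j=\eps_j$ for all $j$;
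\item $\lambda_j=c(\eps_j-\eps_n)$ for $j<n$ and $\lambda_n=c'\eps_n$, where $c>0$ and $c'\ge0$.
\end{enumerate}
In both cases no two exponents are positively proportional. Write $E^j$ for the Oseledets lines and $W^j=W^{\lambda_j}$. The element $a_0$ is conformal, commutes with $H$, and has stable bundle $E^1\oplus E^2$. We abbreviate $\Phi_x=\Phi^{a_0}_x$. The element $a_1$ is conformal with stable lamination $W^1$, and a Weyl conjugate of $a_1$ has stable lamination $W^2$.

Let $\sigma_x$ be the leafwise measure on $W_{a_0}(x)$, pulled back by $\Phi_x$. Measurable unit vectors in $E^1$ and $E^2$ make $\sigma_x$ a Radon measure on $\R^2$. We normalize it against a fixed bump function at the origin.

\begin{proposition}\label{lebesgue}
Let $\mu$ be an ergodic $A$-invariant Haar lift with $h_\mu(a\mid\F)>0$ for some $a\in A$. Suppose that $\mu$ is $G'$-invariant and has exponents \textup{(I)} or \textup{(II)}. Then $\sigma_x$ is a multiple of Lebesgue measure for almost every $x$.
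\end{proposition}

The proof uses a consequence of the Lebesgue differentiation theorem.

\begin{lemma}\label{blowup}
Let $\sigma$ be a Radon measure on $\R^2$. For $\sigma$-almost every $v$, the translate $\sigma^v=\sigma(v+\cdot)$ has the following property. If $c_k>0$ and $D_k=\diag(p_k,q_k)$, with $|p_k|\to1$ and $|q_k|\to\infty$, then any vague limit of $c_k(D_k)_*\sigma^v$ is a product measure.
\end{lemma}

\begin{proof}
We may take $p_k=1$. The assertion involves only a horizontal strip about $v$, and it is unaffected if we multiply $\sigma$ by a positive continuous function of the first coordinate. So we may assume that $\sigma$ is finite. Disintegrate it as $\int\varsigma_t\otimes\delta_t\,d\tau(t)$, with $\varsigma_t$ probability measures. For almost every $v$, the second coordinate of $v$ is a $\tau$-Lebesgue point of $t\mapsto\varsigma_t(f)$ for all $f\in C_c(\R)$. Move such a $v$ to the origin, and let $\tau_k$ be the image of $c_k\tau$ under $t\mapsto q_kt$. For bounded $g$ supported in $J=[-R,R]$,
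\[
c_k(D_k)_*\sigma(f\otimes g)=\varsigma_0(f)\,\tau_k(g)+o(\tau_k(J)).
\]
Along a vaguely convergent sequence the left side is bounded. Taking $g=1_J$ and $\varsigma_0(f)>0$ shows that $\tau_k(J)$ is bounded. The limit is therefore $\varsigma_0\otimes\lim\tau_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lebesgue}]
Theorem \ref{entropy}(a),(c), applied to $a$ and $a^{-1}$, shows that at least two of the $W^j$ have non-atomic leafwise measures. One of them has $j<n$. The Weyl group of $G'$ permutes these laminations transitively, so $W^1$ and $W^2$ have non-atomic leafwise measures.

By Theorem \ref{linear}(a),
\begin{equation}\label{equiv}
\sigma_{gx}\propto(D_xg)_*\sigma_x\qquad(g\in AH),
\end{equation}
and $D_xg$ is diagonal for $g\in A$. By Theorem \ref{linear}(b),(c), the leaves of $W^1$ are complete straight lines in the chart $\Phi_x$. Distinct leaves are disjoint, hence parallel. The same holds for $W^2$. Thus the transition maps $\Phi_y^{-1}\Phi_x$ have diagonal linear part, and the conditional measures of $\sigma_x$ on horizontal and vertical lines are non-atomic.

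\smallskip
\emph{Step 1: $\sigma_x$ is a product.}
Choose $b\in A$ with $\lambda_1(b)=0<\lambda_2(b)$, and write $D_yb^k=\diag(p_k,q_k)$. Then $|q_k|\to\infty$. Apply Theorem \ref{atkinson} to $\log|p_1|$ and to $y\mapsto\sigma_y$. For almost every $y$, we have $|p_k|\to1$ and $\sigma_{b^ky}\to\sigma_y$ along a subsequence. By \eqref{equiv}, $\sigma_y$ is a limit of multiples of $\diag(p_k,q_k)_*\sigma_y$.

For almost every $x$ we can choose such a point $y=\Phi_x(v)$ with $v$ as in Lemma \ref{blowup}. Then $\sigma_y$ is proportional to the image of $\sigma_x^v$ under a diagonal matrix. Diagonal matrices commute, so the lemma shows that $\sigma_x^v$ is a product. Hence $\sigma_x=\sigma^1_x\otimes\sigma^2_x$, with both factors non-atomic.

\smallskip
\emph{Step 2: some element of $U^{12}$ acts by a shear.}
Let $u\in U^{12}$, and choose $b\in A$ with $\lambda_1(b)<\lambda_2(b)$. Then $b^kub^{-k}\to1$, so $Du$ preserves forward growth rates under $b$. It also preserves $E^1\oplus E^2$, and therefore preserves $E^1$.

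Suppose that every $u\in U^{12}$ preserved $E^2$ as well. The Weyl element of $H$ exchanges $E^1$ and $E^2$ and conjugates $U^{12}$ to $U^{21}$. So $U^{21}$, and then all of $H$, would preserve $E^1$. This is false for the Weyl element. Hence for some $u\in U^{12}$ and a positive measure set of $x$, the map $D_xu$ is a shear $(s,t)\mapsto(s+zt,t)$, with $z=z(x)\ne0$, followed by a diagonal map.

\smallskip
\emph{Step 3: conclusion.}
For such $x$, the image of $\sigma^1_x\otimes\sigma^2_x$ under the shear is again a product, by \eqref{equiv} and Step 1. So the translates of $\sigma^1_x$ by $zt$ are proportional to one another for $\sigma_x^2$-almost all $t$. The translations that preserve $\sigma^1_x$ up to a scalar form a closed subgroup of $\R$. This subgroup is uncountable, since $\sigma^2_x$ is non-atomic, and so it equals $\R$. Thus $d\sigma_x^1\propto e^{\kappa(x)s}\,ds$ for some $\kappa(x)\in\R$.

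By $A$-ergodicity this holds almost everywhere. If $\lambda_1(b)<0$ and $\kappa(x)\ne0$, then \eqref{equiv} gives $|\kappa(b^kx)|\to\infty$. Poincar\'e recurrence forces $\kappa=0$. Applying the Weyl element of $H$ shows that $\sigma^2_x$ is also Lebesgue.
\end{proof}

\subsection{Proof of Theorem \ref{AtoG}}
By Theorem \ref{entropy}(a),(c), some $W^\chi$ has non-atomic leafwise measures. If all fiberwise exponents were positive at some $b\in A$, the same theorem would give $h_\mu(b\mid\F)>0=h_\mu(b^{-1}\mid\F)$. So
\begin{equation}\label{halfspace}
\text{there is no $b\in A$ at which all fiberwise exponents are positive.}
\end{equation}

Suppose that $\mu$ is not $G$-invariant, so that some $U^{ij}$ does not preserve it. Let $I$ consist of $i$ and all $k$ for which $U^{ik}$ preserves $\mu$. Since $[U^{ik},U^{kl}]=U^{il}$, no $U^{kl}$ with $k\in I$ and $l\notin I$ preserves $\mu$. By Corollary \ref{invariance}, each of these $|I|(n-|I|)$ roots is a positive multiple of a fiberwise exponent. They are all positive at a common element of $A$. There are only $n$ exponents, so \eqref{halfspace} gives $|I|(n-|I|)<n$. Hence $|I|=1$ or $|I|=n-1$. After applying an automorphism of $G$ that preserves $A$, we may assume that $I=\{1,\dots,n-1\}$.

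The exponents are now $\lambda_j=c_j(\eps_j-\eps_n)$ for $j<n$, with $c_j>0$, and one more exponent $\lambda_n$. By \eqref{halfspace}, $\lambda_n$ has nonpositive coordinates in the basis $(\eps_j-\eps_n)_{j<n}$. So no root of $G'$ is a positive multiple of an exponent, and $\mu$ is $G'$-invariant by Corollary \ref{invariance}. The Weyl group of $G'$ then permutes the exponents, which forces them to have the form (II).

By Proposition \ref{lebesgue}, the leafwise measures along $W^1=W^{\eps_1-\eps_n}$ are absolutely continuous. Corollary \ref{invariance} shows that $U^{1n}$ preserves $\mu$, a contradiction. \qed

\section{Proof of Theorem \ref{torus}: measurable conjugacy to an affine action}

\subsection{The framing}
Let $\mu=m\times\nu$ and apply Theorem \ref{superrigid}. Either entropy hypothesis gives a nonzero Lyapunov exponent, by Ruelle's inequality, so $\pi$ is nontrivial. After a constant change of frame, $\pi$ is the identity or the inverse transpose. Replacing $\Gamma$ by $\pi(\Gamma)$, we may assume that it is the identity. The compact cocycle then takes values in $\{\pm1\}$.

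Let $\wt M\cong M\times\{\pm1\}$ be the set of pairs $(x,\pm\psi_x)$. Give it the measure $\wt\nu$ that lifts $\nu$ and is invariant under the involution $\iota(x,\psi)=(x,-\psi)$. The group $\Gamma$ acts on $\wt M$ by $\gamma(x,\psi)=(\alpha(\gamma)x,D_x\alpha(\gamma)\psi\gamma^{-1})$. The suspension $(X,\wt\mu)$ of this action is a double cover of $(M^\alpha,\mu)$. Attach the frame $\psi g^{-1}$ to the class of $(g,(x,\psi))$. A point of $X$ is then a pair $(x,\psi)$, with $x\in M^\alpha$ and $\psi$ a frame of the fiber at $x$, and
\begin{equation}\label{frame}
g(x,\psi)=(gx,\,D_xg\circ\psi\circ g^{-1})\qquad(g\in G).
\end{equation}
In particular $\mu$ has exponents (I), and $E^j=\psi(\R e_j)$.

We next reduce to the first entropy hypothesis. The following lemma is a fibered form of the fact that a hyperbolic measure of entropy zero has dimension zero \cite{LY}. The partition in its proof is Ma\~n\'e's \cite{Man}.

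\begin{lemma}\label{dimension}
If $h_\mu(a\mid\F)=0$ for all $a\in A$, then $h_\nu(\alpha(\gamma))=0$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Take $a\in A$ with no eigenvalue in $[1/4,4]$. Let $B\subset M^\alpha$ be a set of positive measure on which the frames and their inverses are bounded. At $x\in B$, the first return map of $a$ acts on the fiber by some $\alpha(\eta_x)$. Kac's formula and \eqref{integrable} give $\int_B|\eta_x|_S\,d\mu<\infty$.

Use the charts $\exp_x\circ\psi$ and the maximum norm on $\R^n$. The return map has derivative $\pm a^t$ at $0$, with $t\ge1$, and its $C^{1+\theta}$ norm is at most exponential in $|\eta_x|_S$. So it differs from its linear part by at most $|v|/4$ at all $v$ within distance $e^{-C(1+|\eta_x|_S)}$ of $x$, for a suitable $C$. Suppose that a second orbit in the same fibers stays this close at three consecutive returns, with coordinates $v_-,v_0,v_+$. Then
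\begin{equation}\label{double}
\max\{|v_-|,|v_+|\}\ge2|v_0|.
\end{equation}
Indeed, $|v_+|\ge2|v_0|$ if an expanded coordinate realizes $|v_0|$, and $|v_0|\le|v_-|/2$ otherwise.

Cut each set $\{x\in B:|\eta_x|_S=j\}$ into $e^{O(1+j)}$ pieces of fiberwise diameter less than $e^{-C(1+j)}$. With the complement of $B$, these pieces form a partition $\xi$ of finite entropy. Consider the atom of $\F\vee\bigvee_{|j|\le k}a^{-j}\xi$ at a typical $x\in B$. By \eqref{double} and the ergodic theorem, its diameter decays exponentially in $k$. Since the fiber entropy vanishes, its $\nu$-measure is $e^{-o(k)}$ along a subsequence. We may take $\mu(B)$ close to $1$, so
\[
\liminf_{\delta\to0}\frac{\log\nu(B(x,\delta))}{\log\delta}=0\qquad\text{for $\nu$-almost every }x\in M.
\]
A $(k,\eps)$-Bowen ball of $\alpha(\gamma)$ contains the concentric ball of radius $\eps\,\mathrm{Lip}(\alpha(\gamma))^{-k}$. Hence the lower local entropy of $\alpha(\gamma)$ vanishes almost everywhere. By the Brin--Katok formula \cite{BK}, its integral is $h_\nu(\alpha(\gamma))$.
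\end{proof}

Under either hypothesis of Theorem \ref{torus}, Proposition \ref{lebesgue} therefore applies to $\mu$.

\subsection{Translations along a plane}
Let $P=\R e_1\oplus\R e_2$. For $z=(x,\psi)\in X$, put
\[
\Psi_z=\Phi_x\circ\psi|_P\in C^1(P,M^\alpha).
\]
Then $\Psi_{\iota z}(v)=\Psi_z(-v)$. By \eqref{frame} and Theorem \ref{linear}(a),
\begin{equation}\label{Psi}
\Psi_{gz}(gv)=g\Psi_z(v)\qquad(g\in AH).
\end{equation}

\begin{lemma}\label{parallel}
Outside a null set, if $z$ and $z'$ lie over the same leaf of $W_{a_0}$, then $\Psi_{z'}(w)=\Psi_z(v\pm w)$ for some $v\in P$ and some choice of sign.
\end{lemma}

\begin{proof}
By Theorem \ref{linear}(b), $\Psi_{z'}(w)=\Psi_z(v+Tw)$ with $T$ linear. Since $a_0$ acts on $P$ by the scalar $e^{2-n}$, \eqref{Psi} gives
\[
\Psi_{a_0^kz'}(w)=\Psi_{a_0^kz}\bigl(e^{(2-n)k}v+Tw\bigr).
\]
Choose an $\iota$-invariant compact set of measure greater than $1/2$ on which $z\mapsto\Psi_z$ is continuous. As $\mu$ is $a_0$-ergodic, two typical orbits lie in this set simultaneously at infinitely many times. Passing to a limit along such times gives $\Psi_{z'_\infty}=\Psi_{z_\infty}\circ T$. Evaluating at $0$ shows that $z'_\infty$ is $z_\infty$ or $\iota z_\infty$. Hence $T=\pm1$.
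\end{proof}

The map $z\mapsto\Psi_z$ embeds $X$ in $C^1(P,M^\alpha)$, where $P$ acts by translating the variable. By Lemma \ref{parallel}, the $P$-orbit of $\Psi_z$ contains exactly one of the two lifts of each typical point of its leaf. The two lifts have equal weight, so the leafwise measures of $\wt\mu$ along $P$-orbits are the measures $\sigma_x$. These are Haar measures by Proposition \ref{lebesgue}, which means that $\wt\mu$ is $P$-invariant (see \cite[\S6]{EL}). We obtain a measure-preserving action $(\phi_v)_{v\in P}$ on $X$, characterized by
\[
\Psi_{\phi_vz}=\Psi_z(v+\cdot).
\]
It preserves fibers and satisfies $\iota\phi_v\iota=\phi_{-v}$. By \eqref{Psi}, $g\phi_vg^{-1}=\phi_{gv}$ for $g\in H$. Here and below, maps that agree almost everywhere are identified.

\subsection{Translations along $\R^n$}

\begin{proposition}\label{flow}
There is a measure-preserving Borel action $\tau$ of $\R^n$ on $(\wt M,\wt\nu)$ such that
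\begin{enumerate}
\item $\gamma\tau_v\gamma^{-1}=\tau_{\gamma v}$ and $\iota\tau_v\iota=\tau_{-v}$ for all $\gamma\in\Gamma$ and $v\in\R^n$;
\item for each $v$ in some basis of $\R^n$ and almost every $z$, there is a $C^1$ curve $x(t)$ in $M$ such that, for almost every $t$, $\tau_{tv}z=(x(t),\psi_t)$ with $x'(t)=\psi_tv$.
\end{enumerate}
\end{proposition}

\begin{proof}
The curve $t\mapsto\Psi_z(te_1)$ determines $z$, and $\phi_{e_1}$ shifts its parameter. By Theorem \ref{linear}(c), this curve is $t\mapsto\Phi^{a_1}_x(t\psi e_1)$. The lower right block $\SL(n-1,\R)$ centralizes $a_1$ and fixes $e_1$, so it commutes with $\phi_{e_1}$ by Theorem \ref{linear}(a). So does $U^{12}\subset H$. These two groups generate the stabilizer of $e_1$ in $G$. We may therefore define
\[
\phi_{ge_1}=g\phi_{e_1}g^{-1}\qquad(g\in G).
\]
This extends the earlier definition, since $H$ is transitive on $P\smallsetminus\{0\}$. We now have $g\phi_vg^{-1}=\phi_{gv}$ for all $g\in G$ and $v\in\R^n$. Any two vectors lie in a plane $gP$, so $\phi_{v+w}=\phi_v\phi_w$. This homomorphism is continuous on each coordinate axis, hence continuous. By Mackey's point realization theorem \cite{Mac}, it comes from a Borel action. The analogue of (2) holds for $\phi$ and $v=e_1$ by construction, and then for every $v$ by \eqref{frame}.

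Since $\phi$ preserves fibers, it lifts to $G\times\wt M$ as $(g,z)\mapsto(g,\phi^g_vz)$. For almost every $g$, the action $\phi^g$ preserves $\wt\nu$. For each $h\in G$ and $\gamma\in\Gamma$, equivariance under $h$ and the definition of the suspension give
\[
\phi^{hg}_{hv}=\phi^g_v,\qquad \phi^{g\gamma}_v=\gamma^{-1}\phi^g_v\gamma
\]
for almost all $(g,v)$. By the first identity and Fubini's theorem, $\tau_v=\phi^g_{gv}$ is the same for almost all $g$. The second identity gives $\gamma\tau_v\gamma^{-1}=\tau_{\gamma v}$ for almost every $v$, and so for every $v$ by continuity. The relation with $\iota$ is inherited from $\phi$. Finally, (2) holds for the basis $(g^{-1}e_i)$ with $g$ typical.
\end{proof}

\subsection{The orbits are tori}
For typical $z\in\wt M$, let $f_z\colon\R^n\to M$ send $v$ to the point of $M$ under $\tau_vz$. By Proposition \ref{flow}(2) and Fubini's theorem, $f_z$ has approximate partial derivatives almost everywhere in the directions of a basis, and they are linearly independent. Apply Theorem \ref{whitney}, after embedding $M$ in a Euclidean space. Where $f_z$ agrees with a $C^1$ map, their partial derivatives agree almost everywhere. So $\R^n$ is, up to a null set, a countable union of sets on each of which $f_z$ agrees with a $C^1$ diffeomorphism between open subsets of $\R^n$ and $M$. Consequently
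\begin{equation}\label{ac}
(f_z)_*\mathrm{Leb}\ll\mathrm{vol}_M.
\end{equation}
Since $\tau$ preserves $\wt\nu$, we have $\nu=\int(f_z)_*(\mathrm{Leb}|_{[0,1]^n})\,d\wt\nu(z)$. Thus $\nu$ is absolutely continuous.

By \eqref{ac}, every typical $\tau$-orbit has positive volume in $M\times\{\pm1\}$. Orbits are disjoint, so countably many of them cover a conull set. Some typical orbit $O=\R^n/\Lambda$ therefore has positive $\wt\nu$-measure. It carries a finite invariant measure, so the closed subgroup $\Lambda$ is cocompact. It contains no line, because $f_z$ is injective on a set of positive measure. Hence $\Lambda$ is a lattice in $\R^n$, and $\wt\nu|_O$ is a Haar measure on the torus $O$.

By Proposition \ref{flow}(1), $\Gamma$ permutes the finitely many orbits of measure $\wt\nu(O)$. So the stabilizer $\Gamma_0$ of $O$ has finite index. The same relation shows that each $\gamma\in\Gamma_0$ preserves $\Lambda$, the kernel of the action on $O$, and acts on $O$ as an affine map with linear part $\gamma$. A basis of $\Lambda$ gives an embedding $\rho\colon\Gamma_0\to\SL(n,\Z)$ by conjugation. Its image is a lattice in $G$, so it has finite index in $\SL(n,\Z)$. This proves the commensurability.

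It remains to remove the translation parts and to return to $M$.

Suppose first that $\iota O=O$. Then $\iota$ is affine with linear part $-1$, and we choose the origin so that $\iota=-1$. As $\Gamma_0$ commutes with $\iota$, it permutes the $2$-torsion points.

Suppose instead that $\iota O\ne O$. We argue as in \cite{Hu}. The cocycles $\Gamma_0\to\R^n/\Lambda$ form a compact Lie group. Its identity component consists of coboundaries, because $H^1(\Gamma_0,\R^n)=0$ by \cite{Mar}. After a change of origin, all translation parts are therefore killed by one integer $q\ge1$. So $\Gamma_0$ permutes the $q$-torsion points.

In both cases a finite-index subgroup $\Gamma'<\Gamma_0$ fixes the origin and acts on $O\cong\T^n$ through $\rho$. Let $U_0$ be the image of $O$ in $M$. The projection $\wt M\to M$ identifies $U_0$ with $\T^n/\{\pm1\}$ in the first case and with $\T^n$ in the second. It is equivariant, and it takes Haar measure to the normalized restriction of $\nu$. This proves Theorem \ref{torus}. \qed

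\end{document}
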